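\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\begin{document}
\title{Petersson's problem in weight 0 via Dirichlet's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Kane expressed meromorphic modular forms of non-positive weight through polar harmonic Poincar\'e series. In weight $0$ these series diverge, and most of the work lies in continuing them analytically. We give a short, self-contained proof of their theorem. Once its singularity is cut off, each series has mean value zero, and on functions of mean value zero the Laplacian has a bounded inverse by Dirichlet's principle. The continuation is then a geometric series in this inverse. One argument covers poles at the cusps and poles in the upper half-plane, and it needs neither Kloosterman sums, nor the spectral decomposition, nor the Riemann--Roch Theorem.
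\end{abstract}
\maketitle

\section{Introduction and statement of results}

The principal parts of a meromorphic modular form of weight $2-2k$ satisfy one linear relation for each cusp form of weight $2k$, and by Riemann--Roch there is no further obstruction. For $k>1$, Petersson \cite{Pe1,Pe2} used Poincar\'e series to write down the form belonging to given principal parts, and he asked for such a construction for $k=1$. Bringmann and Kane \cite{BK} supplied it. They attached a harmonic Poincar\'e series to each basic principal part and determined which linear combinations are meromorphic.

For $k=1$ the series have to be defined by analytic continuation, and the literature offers two routes. The one in \cite{BK} splits the series into three parts and uses Poisson summation and Weil's bound for Kloosterman sums, followed by a computation of the Fourier expansion at every cusp. The other is spectral and goes back to Neunh\"offer \cite{Ne}, Niebur \cite{Ni}, and Fay \cite{Fay}. Along these lines, Bringmann, Jorgenson, and Smajlovi\'c \cite{BJS} treated general Fuchsian groups with a cusp. Using a Fourier expansion from \cite{BKLOR}, they identified the basic function of \cite{BK} with a derivative of the continued automorphic Green's function. The purpose of this paper is to show that much less suffices. The only global estimate behind the continuation is a Poincar\'e inequality, which follows in a few lines from Hardy's inequality.

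We first fix notation. Let $k,N\in\N$, $\kappa:=2-2k$, and $\Gamma:=\Gamma_0(N)$, and write $z=x+iy$ and $\zz=\zz_1+i\zz_2$. Let $\mathcal{S}_N$ be a set of representatives for the cusps. For $\varrho\in\mathcal{S}_N$ of width $\ell_\varrho$, choose $M_\varrho\in\SL_2(\Z)$ with $M_\varrho(i\infty)=\varrho$ and put $q_\varrho:=e^{2\pi iz/\ell_\varrho}$. For $\tau\in\H$, let $\omega_\tau$ be the order of its stabilizer in $\Gamma/\{\pm I\}$ and put
\[
X_\tau(z):=\frac{z-\tau}{z-\overline{\tau}}.
\]
The expansions of a cusp form $g\in S_{2k}(N)$ are written as
\[
g|_{2k}M_\varrho=\sum_{n\geq1}a_{g,\varrho}(n)q_\varrho^n,\qquad g(z)=(z-\overline{\tau})^{-2k}\sum_{n\geq0}a_{g,\tau}(n)X_\tau^n(z).
\]
Finally, $\mathcal{P}^{\varrho}_{\kappa,n,N}$ and $\mathcal{Y}_{\kappa,n,N}$ are the Poincar\'e series of \cite{BK}, whose definitions are recalled in \eqref{eqn:Pdef} and \eqref{eqn:Ydef}. The following is Theorem 1.1 of \cite{BK}. The existence of the series is part of what we prove.

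\begin{theorem}\label{thm:main}
Let $\tau_1,\dots,\tau_r\in\H$ be $\Gamma$-inequivalent and set $v_d:=\im(\tau_d)$. For $n<0$, let $a_\varrho(n)$ and $b_{\tau_d}(n)$ be complex numbers, almost all zero, with $b_{\tau_d}(n)=0$ unless $n\equiv k-1\pmod{\omega_{\tau_d}}$. Then
\begin{equation}\label{eqn:F}
F(z):=\sum_{\varrho\in\mathcal{S}_N}\sum_{n<0}a_\varrho(n)\mathcal{P}^{\varrho}_{\kappa,n,N}(z)+\sum_{d=1}^r\sum_{n<0}b_{\tau_d}(n)\mathcal{Y}_{\kappa,n,N}(\tau_d,z)
\end{equation}
is a polar harmonic Maass form of weight $\kappa$ whose principal parts, modulo $\Gamma$, are exactly
\begin{equation}\label{eqn:pp}
\sum_{n<0}a_\varrho(n)q_\varrho^n\quad\text{at }\varrho,\qquad (z-\overline{\tau_d})^{2k-2}\sum_{n<0}b_{\tau_d}(n)X_{\tau_d}^n(z)\quad\text{at }\tau_d.
\end{equation}
Moreover, the following are equivalent.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item Some meromorphic modular form of weight $\kappa$ on $\Gamma$ has exactly the principal parts \eqref{eqn:pp}.
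\item For every $g\in S_{2k}(N)$,
\begin{equation}\label{eqn:cond}
\mathcal{R}(g):=\frac{1}{2\pi i}\sum_{\varrho\in\mathcal{S}_N}\ell_\varrho\sum_{n>0}a_\varrho(-n)a_{g,\varrho}(n)+\sum_{d=1}^r\frac{1}{2iv_d\omega_{\tau_d}}\sum_{n>0}b_{\tau_d}(-n)a_{g,\tau_d}(n-1)=0.
\end{equation}
\item The function $F$ is a meromorphic modular form.
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*]
\item The factor $\ell_\varrho$ is not displayed in (1.1) of \cite{BK}. It must be inserted, or else absorbed into $a_{g,\varrho}(n)$. For instance, take $N=11$, the principal parts of the $j$-invariant, and $g(z)=\eta^2(z)\eta^2(11z)$. Then $z^{-2}g(-1/z)=-\frac1{11}g(\frac{z}{11})$ and $a_{g,i\infty}(11)=1$, so \eqref{eqn:cond} reads $1+11\cdot(-\frac1{11})=0$.
\item The proof applies verbatim to any subgroup of finite index in $\SL_2(\Z)$ which contains $-I$.
\item We continue the series only to a neighborhood of the point at which they are evaluated, which is all that the theorem requires. The formulas for their Fourier coefficients, a separate result of \cite{BK}, are not reproved here.
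\end{enumerate}
\end{remarks}

The individual devices below are classical. Continuing a Poincar\'e series by applying the resolvent to a series with better convergence is due to Selberg \cite{Se}, and truncating the seed beforehand is how Colin de Verdi\`ere \cite{CdV} treated Eisenstein series. Hardy-type inequalities in a cusp are familiar from Lax and Phillips \cite{LP}, and harmonic functions with prescribed poles are obtained from Dirichlet's principle in Weyl's book \cite{We}. The last step, which uses the pairing of Bruinier and Funke \cite{BF}, is the same as in \cite{BK}. Our contribution is to apply these ideas directly to the series of \cite{BK}, so that the continuation, harmonicity, dependence on the pole, and behavior at the cusps all come from the single formula \eqref{eqn:Neumann}.

Section \ref{sec:prelim} contains the definition of the relevant harmonic forms and the inversion of the Laplacian. The Poincar\'e series are constructed and continued in Section \ref{sec:Poincare}, and their principal parts are read off in Section \ref{sec:pp}. Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.

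\section{Preliminaries}\label{sec:prelim}

As usual, $f|_\kappa M(z):=j(M,z)^{-\kappa}f(Mz)$, where $j(M,z):=cz+d$ for $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. We set
\[
d\mu:=\frac{dx\,dy}{y^2},\qquad \xi_\kappa f:=2iy^\kappa\overline{\frac{\partial f}{\partial\overline{z}}},\qquad \Delta_\kappa:=-\xi_{2-\kappa}\circ\xi_\kappa,
\]
so that $\Delta_0=-y^2(\partial_x^2+\partial_y^2)$. The operator $\xi_\kappa$ intertwines the slash actions of weights $\kappa$ and $2k$, and $\Delta_\kappa$ commutes with $|_\kappa$. We use three textbook facts from real analysis.
\begin{enumerate}[leftmargin=*,label=(\Alph*)]
\item \emph{Interior regularity.} A distribution $u$ is smooth on any open set where $\Delta_\kappa u$ is smooth, and real analytic where $\Delta_\kappa u=0$. If $U$ is open and relatively compact in $\H$ and $u,\Delta_0u\in L^2(U)$, then $u$ is continuous on $U$, and $\sup_C|u|\ll_{C,U}\|u\|_{L^2(U)}+\|\Delta_0u\|_{L^2(U)}$ for compact $C\subset U$.
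\item \emph{Poincar\'e's inequality on a rectangle.} If $c$ is the Euclidean mean of $u$ over a rectangle $R$, then $\int_R|u-c|^2dx\,dy\ll_R\int_R|\nabla u|^2dx\,dy$.
\item \emph{Hardy's inequality.} If $f$ is locally absolutely continuous on $[a,\infty)$, then
\[
\int_a^\infty\frac{|f(y)-f(a)|^2}{(y-a)^{2}}dy\leq4\int_a^\infty|f'(y)|^2dy.
\]
\end{enumerate}

\subsection{Polar harmonic Maass forms}
Only forms with meromorphic principal parts are needed.

\begin{definition}
Let $\mathcal{H}_\kappa$ be the space of functions $F$, smooth on $\H$ outside finitely many orbits $\Gamma\tau_d$, with the following properties. We have $F|_\kappa M=F$ for $M\in\Gamma$ and $\Delta_\kappa F=0$. Furthermore, after subtracting finite sums of the shape \eqref{eqn:pp}, called the \emph{principal parts} of $F$, each $F|_\kappa M_\varrho$ is bounded as $y\to\infty$ and $F$ is smooth near each $\tau_d$.
\end{definition}

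These functions are polar harmonic Maass forms in the sense of \cite{BK}, and they include all meromorphic modular forms of weight $\kappa$. At the cusps, it is enough to check square-integrability.

\begin{lemma}\label{lem:cusp}
Suppose that $f(z+\ell)=f(z)$ and $\Delta_\kappa f=0$ for $y>y_0>0$, and that $\int_{y_0}^\infty\int_0^\ell|f|^2y^\kappa d\mu<\infty$. Then $f$ is bounded and $\xi_\kappa f\to0$ as $y\to\infty$. In particular, $\xi_\kappa(\mathcal{H}_\kappa)\subseteq S_{2k}(N)$.
\end{lemma}

\begin{proof}
Put $q:=e^{2\pi iz/\ell}$. Since $\xi_\kappa f$ is holomorphic, it has an expansion $\sum_{n\in\Z}\overline{\beta_n}q^{-n}$. The $n$th Fourier term of $f$ is then $(\alpha_n+\beta_nI_n(y))q^n$, where $I_n$ is a primitive of $y^{-\kappa}e^{4\pi ny/\ell}$, chosen to vanish at $\infty$ if $n<0$. Each Fourier term is square-integrable against $y^\kappa d\mu$. This forces $\beta_n=0$ for $n\geq0$ and $\alpha_n=0$ for $n<0$, so $\xi_\kappa f\to0$. The remaining terms are non-increasing in absolute value for $y>|\kappa|\ell$, as one sees for $n<0$ from
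\[
|I_n(y)q^n|=e^{2\pi ny/\ell}\int_0^\infty(y+t)^{-\kappa}e^{4\pi nt/\ell}dt.
\]
As the Fourier series converges absolutely on each horizontal line, $f$ is bounded as $y\to\infty$.

For the last claim, note that $\xi_\kappa$ annihilates principal parts and that bounded functions satisfy the integrability condition, because $\kappa\leq0$.
\end{proof}

\subsection{Dirichlet's principle}
Let $L^2_0$ be the space of functions in $L^2(\Gamma\backslash\H,d\mu)$ with integral zero. We give $C(\H)$ the topology of locally uniform convergence.

\begin{lemma}\label{lem:G}
For each $w\in L_0^2$ there is a unique $Gw\in L_0^2$ with $\Delta_0(Gw)=w$ as distributions on $\H$. The operator $G$ is bounded on $L_0^2$ and maps $L_0^2$ continuously to $C(\H)$.
\end{lemma}

\begin{proof}
A harmonic function in $L^2_0$ is bounded at the cusps by Lemma \ref{lem:cusp}. It therefore extends harmonically to the compact modular curve and is constant by the maximum principle. This proves uniqueness.

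For existence, let $D(u):=\int_{\Gamma\backslash\H}|\nabla u|^2dx\,dy$, whose integrand is conformally invariant, and let $V$ consist of those $u\in L_0^2$ which have a weak gradient with $D(u)<\infty$. We claim that
\begin{equation}\label{eqn:gap}
\|u\|^2\ll D(u)\qquad(u\in V).
\end{equation}
Set $S:=[-\frac12,\frac12]\times[\frac12,\infty)$ and $Q:=[-\frac12,\frac12]\times[\frac12,1]$. Finitely many sets $L_jS$, with $L_j\in\SL_2(\Z)$, cover $\Gamma\backslash\H$. Choose a compact rectangle $R\subset\H$ containing every $L_jQ$, let $c$ be as in (B), and put $f:=u\circ L_j-c$. For almost all $x+ia\in Q$, (C) gives
\[
\int_1^\infty|f(x+iy)|^2\frac{dy}{y^2}\leq2|f(x+ia)|^2+8\int_{1/2}^\infty|\partial_yf(x+iy)|^2dy.
\]
Integrating over $Q$ yields $\int_S|f|^2d\mu\ll\int_Q|f|^2d\mu+\int_S|\nabla f|^2dx\,dy$. The sets $L_jS$ and $R$ are covered by finitely many fundamental domains for $\Gamma$. Summing over $j$ and using (B), we thus obtain
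\[
\|u\|^2\leq\|u-c\|^2\ll\int_R|u-c|^2dx\,dy+D(u)\ll D(u),
\]
where the first inequality holds because $u$ is orthogonal to the constants.

By \eqref{eqn:gap}, $V$ is a Hilbert space under the Hermitian form $D(\cdot,\cdot)$. The Riesz representation theorem gives $Gw\in V$ with $\|Gw\|\ll\|w\|$ and $D(Gw,v)=\langle w,v\rangle$ for all $v\in V$. This identity also holds for constant $v$, since $w\in L_0^2$. We may therefore take $v=\sum_{M\in\Gamma/\{\pm I\}}\psi\circ M$ with $\psi\in C_c^\infty(\H)$, and unfolding gives $\Delta_0(Gw)=w$. Continuity into $C(\H)$ follows from (A).
\end{proof}

\section{Polar harmonic Poincar\'e series}\label{sec:Poincare}

\subsection{Construction of the series}
Each series is built from a subgroup $\Lambda\subset\Gamma$, a $\Lambda$-invariant \emph{height} $h:\H\to\R^+$, and a \emph{seed} $\phi_s$, where $\sigma:=\re(s)>0$. For $f$ invariant under $\Lambda$ in weight $\kappa$, we write
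\[
\PP[f]:=\sum_{M\in\Lambda\backslash\Gamma}f|_\kappa M.
\]

In the \emph{parabolic case} we are given $\varrho\in\mathcal{S}_N$ and $n<0$. Here $\Lambda$ is the stabilizer of $\varrho$, $h(z):=\im(M_\varrho^{-1}z)$, and $\phi_s$ is the usual $M$-Whittaker seed
\[
\phi_s|_\kappa M_\varrho(z):=\frac{t^{s+k-1}e^{-t/2}}{(2k-1)!}\,{}_1F_1(s+1-k;2s;t)\,e^{2\pi inx/\ell_\varrho},\qquad t:=\frac{4\pi|n|y}{\ell_\varrho}.
\]
One sets
\begin{equation}\label{eqn:Pdef}
\mathcal{P}^\varrho_{\kappa,n,N}:=\PP[\phi_s]\big|_{s=k}.
\end{equation}

In the \emph{elliptic case} we are given $\zz\in\H$. Here $\Lambda$ is trivial and
\[
h(z):=1-|X_\zz(z)|^2=\frac{4\zz_2y}{|\zz-\overline{z}|^2},\qquad \phi_s(z)=\phi_s(\zz,z):=\frac{1}{\zz-z}\left(\frac{z-\overline{z}}{\zz-\overline{z}}\right)^{2k-1}\left(\frac{y}{|\zz-\overline{z}|^2}\right)^{s-k}.
\]
Points $z\in\Gamma\zz$ are tacitly excluded from $\PP[\phi_s]$. Since
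\[
\phi_s(M\zz,Mz)=j(M,\zz)^{2k}|j(M,\zz)|^{2s-2k}j(M,z)^\kappa\phi_s(\zz,z),
\]
the sum may equally be taken in the variable $\zz$. Hence, in the notation of \cite{BK}, $\PP[\phi_k]$ is Petersson's series $(2iy)^{2k-1}\Psi_{2k,N}(\zz,z)$ if $k>1$, and $\PP[\phi_s]=2i\mathcal{P}_{N,s-1}(\zz,z)$ if $k=1$. For $\tau\in\H$ and $n<0$, use $W:=X_\tau(\zz)$ as a coordinate for $\zz$ and define, with Wirtinger derivatives,
\[
\mathcal{D}_{\tau,n}f:=\frac{i}{4\im(\tau)\omega_\tau(-n-1)!}\frac{\partial^{-n-1}}{\partial W^{-n-1}}\left[(\zz-\overline{\tau})^{2k}f(\zz)\right]_{\zz=\tau}.
\]
With $\mu_N:=[\SL_2(\Z):\Gamma]$ and the completed Eisenstein series $\widehat{E}_2(\zz):=E_2(\zz)-\frac{3}{\pi\zz_2}$, one sets
\begin{equation}\label{eqn:Ydef}
\mathcal{Y}_{\kappa,n,N}(\tau,\cdot):=\mathcal{D}_{\tau,n}\left(\PP[\phi_s]\big|_{s=k}-\frac{4\pi i}{\mu_N}\delta_{k=1}\widehat{E}_2(\zz)\right).
\end{equation}
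The Eisenstein term only adds a constant, and only in weight $0$.

For $k=1$, both definitions refer to analytic continuation in $s$. To obtain it, fix a smooth function $\chi$ on $\R$ which equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac12,\infty)$, and split
\begin{equation}\label{eqn:split}
\PP[\phi_s]=\PP[\chi(h)\phi_s]+u_s,\qquad\text{where}\quad u_s:=\PP[f_s],\quad f_s:=(1-\chi(h))\phi_s.
\end{equation}
Note that $f_s$ is smooth on all of $\H$. By the \emph{parameters} we mean $s$ and, in the elliptic case, $\zz$.

\begin{theorem}\label{thm:cont}
In both cases, the sum $\PP[\chi(h)\phi_s]$ is locally finite and $u_s$ converges absolutely for $\sigma>1$. If $k=1$, then $u_s(z)$, and hence $\PP[\phi_s](z)$, continues holomorphically to a disc around $s=1$ which depends only on $N$.

For all $k\geq1$, the function $u_k\in C(\H)$ has weight $\kappa$ and depends smoothly on $\zz$. If $\partial$ is the identity or any iterated partial derivative in $\zz_1,\zz_2$, then $\partial u_k$ is smooth on $\H$, we have $y^{1-k}|\partial u_k|\in L^2(\Gamma\backslash\H)$, and $\Delta_\kappa$ annihilates $\partial(\PP[\phi_s]|_{s=k})$.
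\end{theorem}

Two lemmas prepare the proof, one on the seeds and one on convergence.

\subsection{The seeds}
Put $\lambda:=s(1-s)$. Modulo $\Lambda$, the level curves of $h$ are circles, on which we have the angle $\theta:=2\pi\re(M_\varrho^{-1}z)/\ell_\varrho$ or $\theta:=\arg X_\zz(z)$, respectively. Translations in $\theta$ are hyperbolic isometries.

\begin{lemma}\label{lem:seed}\leavevmode
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item We have $\Delta_\kappa\phi_k=0$.
\item For every $\varepsilon>0$ and every derivative $\partial$ of order $\geq0$ in the parameters, $y^{1-k}|\partial f_s|\ll h^{\sigma-\varepsilon}$ on $\H$, locally uniformly in the parameters.
\item If $k=1$, then $\phi_s$ is a function of $h$ times $e^{im\theta}$ for an integer $m\neq0$. Moreover, $\Delta_0\phi_s=\lambda\phi_s$ in the parabolic case and $\Delta_0\phi_s=\lambda(1-h)\phi_s$ in the elliptic case.
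\end{enumerate}
\end{lemma}

\begin{proof}
In the parabolic case, (2) is clear from the power series of ${}_1F_1$, and (3) is Whittaker's differential equation. The power series also gives
\begin{equation}\label{eqn:parseed}
\phi_k|_\kappa M_\varrho=q_\varrho^n\left(1-e^{-t}\sum_{j=0}^{2k-2}\frac{t^j}{j!}\right).
\end{equation}
The image of this under $\xi_\kappa$ is a multiple of $q_\varrho^{-n}$, which proves (1).

In the elliptic case, $\partial_{\overline{z}}\phi_k=(1-2k)(2iy)^{2k-2}(\zz-\overline{z})^{-2k}$. Thus $\xi_\kappa\phi_k$ is a multiple of $(z-\overline{\zz})^{-2k}$, giving (1). With $X:=X_\zz(z)$, we have
\[
y^{1-k}|\phi_s|=2^{2k-1}(4\zz_2)^{-\sigma}h^\sigma|X|^{-1},
\]
and $|X|^2\geq\frac12$ on the support of $f_s$. Differentiating in the parameters multiplies $\phi_s$ by a polynomial in $s$, $\log(h/(4\zz_2))$, $(\zz-z)^{-1}$, $(\zz-\overline{z})^{-1}$, and $(\overline{\zz}-z)^{-1}$. The last three are bounded on that support, as are the parameter derivatives of $\chi(h)$, and (2) follows. Finally, for $k=1$ we have $\phi_s=2i(4\zz_2)^{-s}h^s/X$ and $\Delta_0=-h^2\partial_X\partial_{\overline{X}}$. Hence (3) follows from
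\[
\Delta_0\left(\frac{h^s}{X}\right)=sh^2\partial_X\left(h^{s-1}\right)=\lambda h^s\overline{X}=\lambda(1-h)\frac{h^s}{X}.\qedhere
\]
\end{proof}

\subsection{Convergence}
\begin{lemma}\label{lem:conv}
Let $\alpha>1$. The series $\sum_{M\in\Lambda\backslash\Gamma}\min(1,h(Mz))^\alpha$ converges locally uniformly and is bounded on $\H$, locally uniformly in $\zz$.

Suppose further that $f$ is $\Lambda$-invariant of weight $\kappa$, is smooth in $z$ and the parameters, and vanishes for $h>\frac12$. Assume that $y^{1-k}|\partial f|\ll h^\alpha$ for each parameter derivative $\partial$ of order $\geq0$, locally uniformly in the parameters. Then $y^{1-k}\PP[f]$ is a smooth function of the parameters with values in the Banach space of bounded continuous functions on $\H$, and $\partial\PP[f]=\PP[\partial f]$.
\end{lemma}

\begin{proof}
Comparison with an integral gives $\sum_{m\in\Z}((x+m)^2+a^2)^{-\alpha}\ll a^{1-2\alpha}$ for $a$ bounded away from $0$. Let $\Gamma_\infty$ be the stabilizer of $i\infty$ in $\SL_2(\Z)$. For $y\geq\frac12$ we get
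\[
B(z):=\sum_{M\in\Gamma_\infty\backslash\SL_2(\Z)}\min(1,\im(Mz))^\alpha\leq1+\sum_{c\geq1}\sum_{d\in\Z}\frac{y^\alpha}{|cz+d|^{2\alpha}}\ll1+y^{1-\alpha}\sum_{c\geq1}c^{1-2\alpha}\ll1.
\]
By invariance, $B$ is bounded on $\H$. In the parabolic case our series is a subseries of $B$. In the elliptic case it is $\ll B$, because
\[
\sum_{m\in\Z}h(z+m)^\alpha\ll y^\alpha(1+y)^{1-2\alpha}\leq\min(1,y)^\alpha.
\]
The function $\log h$ is Lipschitz for the hyperbolic distance in both $z$ and $\zz$. So when these range over compact sets, $h(Mz)$ varies by a factor bounded independently of $M$, and convergence is locally uniform.

It follows that every $\PP[\partial f]$ converges locally uniformly and that $y^{1-k}\PP[\partial f]$ is bounded on $\H$, locally uniformly in the parameters. By Taylor's formula, the bounds for second derivatives make difference quotients converge uniformly in $z$. The same applies to each $\partial f$ in place of $f$.
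\end{proof}

\subsection{Analytic continuation}
\begin{proof}[Proof of Theorem \ref{thm:cont}]
By Lemma \ref{lem:conv}, $\PP[f]$ is a locally finite sum whenever $f$ vanishes for $h<\frac14$. This applies to the first term of \eqref{eqn:split}, which is therefore holomorphic for $\sigma>0$. For $\sigma>1$, Lemma \ref{lem:conv} applies to $f_s$ by Lemma \ref{lem:seed} (2), and $\Delta_\kappa$ acts on $u_s$ termwise in the sense of distributions. If $k>1$, we may simply put $s=k$. Then $u_k$ depends smoothly on $\zz$, each $y^{1-k}|\partial u_k|$ is bounded, and
\begin{equation}\label{eqn:Deltau}
\Delta_\kappa u_k=\PP[\Delta_\kappa f_k].
\end{equation}

Now let $k=1$ and consider
\[
w_s:=\PP[(\Delta_0-\lambda)f_s].
\]
By Lemma \ref{lem:seed} (3), the function $(\Delta_0-\lambda)f_s$ equals $0$ or $-\lambda hf_s$ for $h<\frac14$. It vanishes for $h>\frac12$, and the region in between is compact modulo $\Lambda$. Together with its parameter derivatives, it is therefore $O(h^{\sigma+1-\varepsilon})$. By Lemma \ref{lem:conv}, $w_s\in L^2(\Gamma\backslash\H)$ is smooth in the parameters and holomorphic in $s$ on the larger half-plane $\sigma>0$.

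Both $f_s$ and $\Delta_0f_s$ are functions of $h$ times $e^{im\theta}$, since $\Delta_0$ commutes with translations in $\theta$. Unfolding and integrating over $\theta$ shows that $w_s\in L_0^2$ for $\sigma>0$ and $u_s\in L_0^2$ for $\sigma>1$. In the latter range $\Delta_0u_s=\lambda u_s+w_s$, so Lemma \ref{lem:G} gives $u_s=G(\lambda u_s+w_s)$. Choose a disc in $\sigma>0$, centered at $s=1$, on which $|\lambda|\,\|G\|\leq\frac12$. For $s$ in this disc with $\sigma>1$, we conclude that
\begin{equation}\label{eqn:Neumann}
u_s=G\sum_{j\geq0}(\lambda G)^jw_s.
\end{equation}
The right-hand side is holomorphic on the whole disc and smooth in $\zz$, with values in $L_0^2$. Because of the outer factor $G$, the same is true with values in $C(\H)$. This is the required continuation. At $s=1$ it gives $u_1=Gw_1$. Hence $\partial u_1=G\partial w_1\in L_0^2$, and \eqref{eqn:Deltau} holds for $k=1$ as well.

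Finally, let $k$ be arbitrary. By Lemma \ref{lem:seed} (1), $\Delta_\kappa f_k$ vanishes for $h<\frac14$. Differentiating \eqref{eqn:Deltau} thus shows that $\Delta_\kappa\partial u_k=\PP[\partial\Delta_\kappa f_k]$ is a locally finite sum of smooth functions, so $\partial u_k$ is smooth by (A). Adding the locally finite first term of \eqref{eqn:split}, we obtain $\Delta_\kappa\partial(\PP[\phi_s]|_{s=k})=\PP[\partial\Delta_\kappa\phi_k]=0$.
\end{proof}

\begin{remark}
Although we do not need it, the function to which $\mathcal{D}_{\tau,n}$ is applied in \eqref{eqn:Ydef} is holomorphic in $\zz\notin\Gamma z$, so the derivatives there are ordinary complex derivatives. For $k>1$ this holds termwise. For $k=1$, the $\overline{\zz}$-derivative of $\PP[\phi_s]|_{s=1}$ equals $-\frac{1}{4\zz_2^2}\PP[h^2\chi'(h)]+\partial_{\overline{\zz}}u_1$. This is harmonic on $\H$ and square-integrable, hence equal to its mean value. By unfolding, the mean value is $-6/(\mu_N\zz_2^2)$, which the Eisenstein term cancels.
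\end{remark}

\section{Principal parts of the Poincar\'e series}\label{sec:pp}

All singularities come from the locally finite sum in \eqref{eqn:split}, so they can be found by inspection.

\begin{proposition}\label{prop:pp}
Let $n<0$.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item We have $\mathcal{P}^\varrho_{\kappa,n,N}\in\mathcal{H}_\kappa$, and its only non-zero principal part is $q_\varrho^n$ at $\varrho$.
\item If $n\equiv k-1\pmod{\omega_\tau}$, then $\mathcal{Y}_{\kappa,n,N}(\tau,\cdot)\in\mathcal{H}_\kappa$, and its only non-zero principal part modulo $\Gamma$ is $(z-\overline{\tau})^{2k-2}X_\tau^n(z)$ at $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Modularity and harmonicity are contained in Theorem \ref{thm:cont}.

(1) Both terms of \eqref{eqn:split} are smooth on $\H$. For $y>4$ and $L\in\SL_2(\Z)$ outside $\Gamma_\infty$, we have $\im(Lz)\leq1/y<\frac14$. Hence, for $y>4$ and $\varrho'\in\mathcal{S}_N$, the function $\PP[\chi(h)\phi_k]|_\kappa M_{\varrho'}$ vanishes if $\varrho'\neq\varrho$. If $\varrho'=\varrho$, then it equals \eqref{eqn:parseed}, which is $q_\varrho^n+O(1)$. Since $y^{1-k}|u_k|$ is square-integrable, Lemma \ref{lem:cusp} applies at each cusp to $\mathcal{P}^\varrho_{\kappa,n,N}$ minus the asserted principal part, and shows that this difference is bounded.

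(2) Up to the constant from $\widehat{E}_2$, the function in question is $\PP[\mathcal{D}_{\tau,n}(\chi(h)\phi_k)]+\mathcal{D}_{\tau,n}u_k$. The first term is smooth outside $\Gamma\tau$, and it vanishes near the cusps because its seed has compact support. By Theorem \ref{thm:cont}, the second term is smooth on $\H$ and square-integrable against $y^\kappa d\mu$. The sum is thus bounded at the cusps by Lemma \ref{lem:cusp}. Near $\tau$ it differs by a smooth function from
\begin{equation}\label{eqn:stab}
\sum_{M\in\Gamma,\ M\tau=\tau}(\mathcal{D}_{\tau,n}\phi_k)|_\kappa M.
\end{equation}
Put $v:=\im(\tau)$, $X:=X_\tau(z)$, and $W:=X_\tau(\zz)$. From
\[
W-X=\frac{2iv(\zz-z)}{(\zz-\overline{\tau})(z-\overline{\tau})},\qquad\frac{1-X\overline{X}}{1-W\overline{X}}=\frac{z-\overline{z}}{\zz-\overline{z}}\cdot\frac{\zz-\overline{\tau}}{z-\overline{\tau}},
\]
we get
\[
(\zz-\overline{\tau})^{2k}\phi_k(\zz,z)=\frac{2iv(z-\overline{\tau})^{2k-2}}{W-X}\left(1+\frac{(W-X)\overline{X}}{1-W\overline{X}}\right)^{2k-1}.
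\]
Replacing the last factor by $1$ changes the right-hand side by a smooth function of $(\zz,z)$. The coefficient of $W^{-n-1}$ in $(W-X)^{-1}$ is $-X^n$. Therefore, up to a smooth function, $\mathcal{D}_{\tau,n}\phi_k$ equals
\[
\frac{1}{2\omega_\tau}(z-\overline{\tau})^{2k-2}X^n.
\]
Each of the $2\omega_\tau$ matrices in \eqref{eqn:stab} multiplies this expression by $j(M,\tau)^{2(k-1-n)}$. That factor is $1$, since $j(M,\tau)^2$ is an $\omega_\tau$th root of unity, and the claim follows.
\end{proof}

\section{The Bruinier--Funke pairing and the proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to recognize $\mathcal{R}(g)$ as a Petersson inner product. The computation is that of \cite[Proposition 3.5]{BF} and \cite[Proposition 6.1]{BK}, and we include it for completeness.

\begin{proposition}\label{prop:pair}
If $F\in\mathcal{H}_\kappa$ has the principal parts \eqref{eqn:pp} and $g\in S_{2k}(N)$, then
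\[
\int_{\Gamma\backslash\H}g\,\overline{\xi_\kappa F}\,y^{2k}d\mu=2\pi i\,\mathcal{R}(g).
\]
\end{proposition}

\begin{proof}
The $1$-form $gF\,dz$ is $\Gamma$-invariant, and $d(gF\,dz)=-g\,\overline{\xi_\kappa F}\,y^{2k}d\mu$. Remove the neighborhoods $|q_\varrho|<\varepsilon$ and $|X_{\tau_d}|<\varepsilon$ from $\Gamma\backslash\H$. By Stokes' Theorem, the integral over what remains is
\[
\sum_{\varrho\in\mathcal{S}_N}\oint_{|q_\varrho|=\varepsilon}(g|_{2k}M_\varrho)(F|_\kappa M_\varrho)\,dz+\sum_{d=1}^r\frac{1}{\omega_{\tau_d}}\oint_{|X_{\tau_d}|=\varepsilon}gF\,dz,
\]
with all circles oriented counter-clockwise. Replacing $F$ by its principal part changes each integral by $O(\varepsilon)$. Since
\[
dz=\frac{\ell_\varrho}{2\pi i}\frac{dq_\varrho}{q_\varrho}\qquad\text{and}\qquad\frac{dz}{(z-\overline{\tau_d})^2}=\frac{dX_{\tau_d}}{2iv_d},
\]
the Residue Theorem evaluates the resulting sum as $2\pi i\,\mathcal{R}(g)$. Now let $\varepsilon\to0$.
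\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:pp}, the function $F$ in \eqref{eqn:F} lies in $\mathcal{H}_\kappa$ and has the principal parts \eqref{eqn:pp}. In particular, (3) implies (1). A form as in (1) lies in $\mathcal{H}_\kappa$ and is annihilated by $\xi_\kappa$, so applying Proposition \ref{prop:pair} to it gives (2). Finally, assume (2). By Lemma \ref{lem:cusp}, we may take $g=\xi_\kappa F$ in Proposition \ref{prop:pair}, which yields $\int_{\Gamma\backslash\H}|\xi_\kappa F|^2y^{2k}d\mu=0$. Hence $F$ is holomorphic away from its poles, and (3) holds.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BJS} K. Bringmann, J. Jorgenson, and L. Smajlovi\'c, \emph{On a generating function of Niebur--Poincar\'e series}, arXiv:2512.13167.
\bibitem{BK} K. Bringmann and B. Kane, \emph{A problem of Petersson about weight 0 meromorphic modular forms}, Res. Math. Sci. \textbf{3} (2016); cited from arXiv:1505.00317.
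\bibitem{BKLOR} K. Bringmann, B. Kane, S. L\"obrich, K. Ono, and L. Rolen, \emph{On divisors of modular forms}, Adv. Math. \textbf{329} (2018), 541--554.
\bibitem{BF} J. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.
\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Une nouvelle d\'emonstration du prolongement m\'eromorphe des s\'eries d'Eisenstein}, C. R. Acad. Sci. Paris \textbf{293} (1981), 361--363.
\bibitem{Fay} J. Fay, \emph{Fourier coefficients of the resolvent for a Fuchsian group}, J. Reine Angew. Math. \textbf{293/294} (1977), 143--203.
\bibitem{LP} P. Lax and R. Phillips, \emph{Scattering theory for automorphic functions}, Ann. of Math. Studies \textbf{87}, Princeton University Press, 1976.
\bibitem{Ne} H. Neunh\"offer, \emph{\"Uber die analytische Fortsetzung von Poincar\'ereihen}, S.-B. Heidelberger Akad. Wiss. Math.-Natur. Kl. (1973), 33--90.
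\bibitem{Ni} D. Niebur, \emph{A class of nonanalytic automorphic functions}, Nagoya Math. J. \textbf{52} (1973), 133--145.
\bibitem{Pe1} H. Petersson, \emph{Konstruktion der Modulformen und der zu gewissen Grenzkreisgruppen geh\"origen automorphen Formen von positiver reeller Dimension und die vollst\"andige Bestimmung ihrer Fourierkoeffizienten}, S.-B. Heidelberger Akad. Wiss. Math.-Natur. Kl. (1950), 417--494.
\bibitem{Pe2} H. Petersson, \emph{\"Uber automorphe Orthogonalfunktionen und die Konstruktion der automorphen Formen von positiver reeller Dimension}, Math. Ann. \textbf{127} (1954), 33--81.
\bibitem{Se} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. \textbf{8}, Amer. Math. Soc., 1965, 1--15.
\bibitem{We} H. Weyl, \emph{Die Idee der Riemannschen Fl\"ache}, Teubner, Leipzig, 1913.
\end{thebibliography}

\end{document}
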